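\documentclass[12pt]{amsart}
\usepackage{amsfonts, amsmath, amsthm}
\usepackage[text={6.5in,9in},centering]{geometry}

\newtheorem{pro}{Proposition}[section]
\newtheorem{thm}[pro]{Theorem}
\newtheorem{lem}[pro]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[pro]{Question}
\newtheorem{questions}[pro]{Questions}
\newtheorem{dfn}[pro]{Definition}
\newtheorem{rmkk}[pro]{Remark}

\newcommand{\G}{\Gamma}
\newcommand{\s}{\Sigma}
\newcommand{\del}{\partial}
\newcommand{\gp}[1]{\langle #1\rangle}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\wt}{\widetilde}

\title{Counting strongly irreducible generating tuples of hyperbolic 3-manifold groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine (Theorem~\ref{thm:main}) the order of growth of the algebraic counterpart of strongly irreducible Heegaard splittings. For any closed hyperbolic 3-manifold $M$ and all large $n$, the number of Nielsen classes of strongly irreducible generating tuples of $\pi_1(M)$ of length at most $n$ lies between $(C_1n)^n$ and $(C_2n)^{2n}$. Strong irreducibility is explained in Definition~\ref{dfn:si}.

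The upper bound comes from Theorem~\ref{thm:upper}, which describes every such tuple by a labeled graph of linear size. The lower bound comes from Theorem~\ref{thm:lower}, which turns finite covers of an immersed surface into generating tuples and recovers the cover, up to a small ambiguity, from the Nielsen class.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

Throughout, $M$ is a closed, connected, orientable hyperbolic 3-manifold, and $\G=\pi_1(M)$ is viewed as a group of isometries of $\mathbb H^3$.

Heegaard splittings of large genus are severely restricted. Sharpening a result of S.~Schleimer~\cite{schleimer}, T.~Kobayashi and Y.~Rieck~\cite{kr} proved the first part of the following theorem, and for generic $M$ they replaced the number of tetrahedra by a multiple of the volume. The second part is due to T.~Li~\cite{li}.

\begin{thm}[Kobayashi--Rieck, Li]
\label{thm:known}
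\begin{enumerate}
\item If $M$ has a triangulation with $t$ tetrahedra, then its Heegaard splittings of Hempel distance at least three have genus less than $76t+26$.
\item If $M$ is not Haken, then it has only finitely many irreducible Heegaard splittings up to isotopy.
\end{enumerate}
\end{thm}

A handlebody of a genus $n$ splitting gives an epimorphism $\rho\colon F\to\G$, where $F$ is free of rank $n$. We identify generating $n$-tuples of $\G$ with such epimorphisms. Two tuples are {\it Nielsen equivalent} if they differ by an isomorphism of the free groups. It is natural to ask how much of the theory of Heegaard splittings is really a theory of Nielsen classes. We study this by counting.

\begin{dfn}
\label{dfn:si}
A generating tuple $\rho\colon F\to\G$ is {\it strongly irreducible} if $\rho$ is injective on every proper free factor of $F$. In other words, after any sequence of Nielsen moves, no relation holds among any $n-1$ of the $n$ generators. We write $s_M(n)$ for the number of Nielsen classes of strongly irreducible generating tuples of length at most $n$.
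\end{dfn}

\begin{rmkk}
\label{rmk:si}
If the tuple of a Heegaard splitting is strongly irreducible, then so is the splitting. Indeed, a reducible splitting of $M$ is stabilized, so $\ker\rho$ contains a primitive element. In an irreducible splitting, disjoint meridian disks on opposite sides give a nontrivial element of $\ker\rho$ that lies in a proper free factor.
\end{rmkk}

Our main result is:

\begin{thm}
\label{thm:main}
For every closed hyperbolic 3-manifold $M$ there are constants $C_1,C_2>0$ so that for all sufficiently large $n$,
$$(C_1n)^n\ \le\ s_M(n)\ \le\ (C_2n)^{2n}.$$
\end{thm}

\begin{rmkk}
\begin{enumerate}
\item The exponents do not depend on $M$, and in particular not on whether $M$ is Haken. When it is not, Theorem~\ref{thm:known}~(2) shows that only finitely many of these classes come from Heegaard splittings. R.~Weidmann~\cite{problems} asked which 3-manifold groups have finitely many irreducible Nielsen classes, and proposed the non-Haken ones as candidates. By the lower bound, no closed hyperbolic manifold is an example.
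\item I.~Kapovich and Weidmann~\cite{kw} proved finiteness theorems for Nielsen classes of a fixed length in Kleinian groups. The point of the upper bound is its dependence on the length.
\item The closest earlier construction is that of Y.~Minsky and Y.~Moriah~\cite{mm}, who found primitive stable representations of unbounded rank whose images are lattices. Their lattice changes with the rank; ours is arbitrary and fixed.
\end{enumerate}
\end{rmkk}

\noindent Theorem~\ref{thm:main} is assembled from two structural results, whose proofs take up most of the paper. The first produces tuples.

\begin{thm}
\label{thm:lower}
There exist a subgroup $K<\G$ isomorphic to the fundamental group of a closed orientable surface $\s$, a connected $\pi_1$-injective subsurface $R\subset\s$ whose complement is connected and of genus at least three, and a constant $N$, so that the following holds.

To each subgroup $K'<K$ of finite index $d$ that contains $\pi_1(R)$ one can assign a strongly irreducible generating tuple of $\G$ of length $d|\chi(\s)|+2$. At most $Nd$ of these subgroups of index $d$ are assigned tuples in any one Nielsen class.
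\end{thm}

The second describes all strongly irreducible tuples. A {\it diagram} is a finite connected graph $\Theta$ with a distinguished edge $e$, whose edges are oriented and labeled by elements of $\G$. The labels define a homomorphism $\pi_1(\Theta)\to\G$. We assume that it is onto, and that the fundamental group of each component of $\Theta\setminus e$ has free image. If $e$ separates, let $H_0,H_1$ be these images, based at a point of $e$; the diagram then {\it describes} the tuple $H_0*H_1\to\G$. Otherwise there is a single image $H_0$, and the diagram describes $H_0*\mathbb Z\to\G$, where the generator of $\mathbb Z$ is sent to the label of a loop crossing $e$ once. In both cases the Nielsen class depends only on the diagram.

\begin{thm}
\label{thm:upper}
There exist a finite set $S\subset\G$ and a constant $N$ so that every strongly irreducible generating tuple of length $n$ is described by a diagram with labels in $S$, at most $Nn$ edges, and first Betti number at most $2n$.
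\end{thm}

\noindent{\bf Outline.} Section~\ref{sec:main} deduces Theorem~\ref{thm:main} from Theorems~\ref{thm:lower} and~\ref{thm:upper}. Section~\ref{sec:questions} lists what we leave unresolved, and Section~\ref{sec:prelims} collects the results we quote. In Section~\ref{sec:K} we build the group $K$; the main step is Proposition~\ref{pro:close}. Theorem~\ref{thm:lower} is proved in Section~\ref{sec:lower}. Theorem~\ref{thm:upper} is proved in Section~\ref{sec:upper}, which does not depend on Sections~\ref{sec:K} and~\ref{sec:lower}.

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:main}

For the upper bound we count the diagrams of Theorem~\ref{thm:upper}. We may assume that $S=S^{-1}$. There are at most $4^{Nn+1}$ choices for a rooted spanning tree. The remaining edges form a multiset of at most $2n$ pairs of vertices, for which the number of choices is at most
$$\binom{(Nn+1)^2+2n}{2n}\le (Cn)^{2n}$$
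for some $C$. The labels and the distinguished edge contribute at most $Nn|S|^{Nn}$. The product is at most $(C_2n)^{2n}$.

For the lower bound, let $h$ be the genus of the surface $\s$ of Theorem~\ref{thm:lower}. Choose standard generators of $K$ so that $\pi_1(R)$ lies in the subgroup generated by the first $2h-6$ of them. We construct actions of $K$ on $\{1,\dots,d\}$. Send the first $2h-6$ generators to any permutations fixing $1$, the next to any $d$-cycle, and the next to any permutation. The last four must solve $[x,y][x',y']=\sigma$ for some even permutation $\sigma$. By the formula of Frobenius the number of solutions is
$$(d!)^3\sum_\chi\frac{\chi(\sigma)}{\chi(1)^3}\ \ge\ (d!)^3\Big(2-\sum_{\chi(1)>1}\chi(1)^{-2}\Big),$$
where $\chi$ runs over the irreducible characters of the symmetric group. The last sum tends to $0$ as $d\to\infty$~\cite{ls}. So for large $d$ we get at least $(d!)^{2h-1}/d^{2h-5}$ transitive actions in which $\pi_1(R)$ fixes $1$.

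A subgroup of index $d$ is the stabilizer of $1$ in exactly $(d-1)!$ transitive actions. Theorem~\ref{thm:lower} therefore gives
$$s_M\big(d(2h-2)+2\big)\ \ge\ \frac{(d!)^{2h-2}}{Nd^{2h}}.$$
As $s_M$ is nondecreasing, Stirling's formula completes the proof of Theorem~\ref{thm:main}.

\section{Open Questions}
\label{sec:questions}

Theorem~\ref{thm:main} determines $\log s_M(n)$ only up to a factor of two. The factor arises because we record a free group of rank $r$ using a closed surface of genus $r$, which needs $2r$ generators. Also, our upper bound says nothing about tuples that are not strongly irreducible, since a proper free factor may then have image of finite index.

\begin{questions}
\begin{enumerate}
\item Does $\log s_M(n)/(n\log n)$ tend to $1$?
\item Is the number of all Nielsen classes of generating $n$-tuples at most $n^{Cn}$?
\end{enumerate}
\end{questions}

Strong irreducibility corresponds to distance at least two. A natural counterpart of distance at least three replaces disks by annuli: call $\rho$ {\it full} if it is injective on the vertex groups of every nontrivial splitting of $F$ over a trivial or infinite cyclic group. The tuples of Theorem~\ref{thm:lower} are not full. Like the splittings of large genus in~\cite{kr} and the Haken sums in~\cite{mss}, they are made mostly of many sheets of one surface. So we do not decide whether Theorem~\ref{thm:known}~(1) has an algebraic version:

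\begin{question}
Is the length of a full generating tuple of $\G$ bounded in terms of $\mathrm{Vol}(M)$?
\end{question}

\section{Preliminaries}
\label{sec:prelims}

We assume the basic theory of Kleinian groups. For $H<\G$ we write $\Lambda(H)\subset S^2$ for the limit set, $\Omega(H)$ for its complement, and $\CH(H)\subset\mathbb H^3$ for the convex hull of $\Lambda(H)$. We use the following results.

\begin{thm}
\label{thm:facts}
\begin{enumerate}
\item {\rm(Tameness and the covering theorem \cite{agoltame,cg,canary}.)} A finitely generated subgroup $H<\G$ that is free, or that has $\Omega(H)\ne\emptyset$, is convex cocompact.
\item {\rm(Agol~\cite{agol}.)} Every finitely generated subgroup of $\G$ is an intersection of subgroups of finite index.
\item {\rm(Susskind--Swarup~\cite{ss}.)} If $A,B<\G$ are convex cocompact, then so is $A\cap B$, and $\Lambda(A\cap B)=\Lambda(A)\cap\Lambda(B)$.
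\item {\rm(Kahn--Markovic~\cite{km}; see~\cite{cf} for this formulation.)} Any two disjoint closed round disks in $S^2$ are separated by the limit set of a quasi-Fuchsian closed surface subgroup of $\G$.
\item {\rm(Scott~\cite{scott}; see also~\cite{lr}.)} A finitely generated subgroup of a closed surface group is a retract of a subgroup of finite index.
\end{enumerate}
\end{thm}

Part~(2) is used in the following standard way.

\begin{lem}
\label{lem:sep}
Let $H<A<\G$ with $H$ finitely generated, and let $V\subset\Omega(A)$ be the $H$-orbit of a compact set. Then there is a subgroup $A'$ of finite index in $A$, containing $H$, so that $gV\cap V=\emptyset$ for all $g\in A'\setminus H$.
\end{lem}

\begin{proof}
The elements $g\in A\setminus H$ with $gV\cap V\ne\emptyset$ form finitely many double cosets $HgH$. Choose $A'\supset H$ that omits a representative of each.
\end{proof}

Fix a basis of a free group $F$. The {\it Whitehead graph} of a cyclically reduced word has the basis elements and their inverses as vertices, and an edge from $x$ to $y^{-1}$ for each cyclic subword $xy$.

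\begin{lem}[Whitehead; see~\cite{stallings}]
\label{lem:wh}
If a nontrivial cyclically reduced word is conjugate into a proper free factor of $F$, then its Whitehead graph is disconnected or has a cut vertex. In particular, the graph contains no cycle passing exactly once through every vertex.
\end{lem}

\section{Closing up subsurfaces and constructing the group $K$}
\label{sec:K}

The ping-pong argument in the next proof is of the kind used by R.~Gitik~\cite{gitik} and by M.~Baker and D.~Cooper~\cite{bc}. We give it in full because we need to control the domain of discontinuity.

\begin{pro}
\label{pro:close}
Let $Z<\G$ be a nonabelian free group of finite rank, and let $R\subset\Omega(Z)/Z$ be a compact connected subsurface for which $\pi_1(R)\to Z$ is an isomorphism. Let $\wt R\subset\Omega(Z)$ be its preimage. Then there exist $K<\G$ containing $Z$, and a simply connected $K$-invariant domain $\Omega_0$ with $\wt R\subset\Omega_0\subset\Omega(K)$, so that:
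\begin{enumerate}
\item $\s=\Omega_0/K$ is a closed surface, and $R$ embeds in $\s$.
\item $K$ retracts onto $Z$, and $\s\setminus R$ is connected and has genus at least three.
\end{enumerate}
\end{pro}

\begin{proof}
In the complement of $R$ choose disjoint annuli, one parallel to each component of $\del R$. Along the core of each annulus place a closed necklace of an even number of small round disks $D_i$, so that the boundaries of consecutive disks cross and disks of the same parity are disjoint. Lift each $D_i$ to $\Omega(Z)$, keeping its name.

By Theorem~\ref{thm:facts}~(4) there is a quasi-Fuchsian closed surface group $K_i<\G$ whose limit set runs around a thin annulus just inside $\del D_i$. We take these annuli so thin that the limit sets belonging to consecutive disks of a lifted necklace intersect. By Lemma~\ref{lem:sep} with $H=1$, we may assume that every nontrivial element of $K_i$ maps $S^2\setminus D_i$ into $D_i$.

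Let $A$ be generated by $Z$ and the $K_i$ with $i$ even. By ping-pong, every element of $A\setminus Z$ moves the open set $\Omega(Z)\setminus\bigcup_{i\text{ even}}ZD_i$ off itself. Hence $\wt R\subset\Omega(A)$, and $A$ is convex cocompact. The same holds for the group $B$ generated by $Z$ and the $K_i$ with $i$ odd.

Let $H=A\cap B$. By Theorem~\ref{thm:facts}~(3), the sets $\Lambda(A)\setminus\Lambda(H)$, $\Lambda(B)\setminus\Lambda(H)$ and $\wt R$ project to disjoint compact subsets of the closed surface $\Omega(H)/H$. Choose disjoint open neighborhoods of these subsets, and let $O_A$, $O_B$ and $O$ be their preimages. Lemma~\ref{lem:sep} gives a subgroup $A'\supset H$ of finite index in $A$ so that $A'\setminus H$ maps $\Omega(H)\setminus O_A$ into $O_A$. Define $B'$ in the same way, and let $L=\gp{A',B'}$. An element of $L\setminus H$ is an alternating product of elements of $A'\setminus H$ and $B'\setminus H$, so it maps $O$ into $O_A\cup O_B$. Thus $\wt R\subset O\subset\Omega(L)$.

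Let $L_0<L$ be generated by $Z$ and the closed surface groups $K_i\cap L$. It is convex cocompact. We claim that whenever $L_0$ acts on a tree with trivial edge stabilizers, it fixes a vertex. Each $Z$-conjugate of $K_i\cap L$ fixes a unique vertex. Consecutive groups along a lifted necklace intersect nontrivially by Theorem~\ref{thm:facts}~(3), so they all fix the same vertex. That vertex is then fixed by the boundary element of $\pi_1(R)$ that preserves the lifted necklace. A compact surface group has no free splitting relative to its boundary, so $Z$ fixes a vertex. Since a nontrivial element fixes at most one vertex, all these vertices coincide, proving the claim.

By the loop theorem, the compact manifold $(\mathbb H^3\cup\Omega(L_0))/L_0$ has incompressible boundary. So the component $\Omega_0$ of $\Omega(L_0)$ that contains the connected set $\wt R$ is simply connected, and its stabilizer contains $Z$ and acts cocompactly. Lemma~\ref{lem:sep} and Theorem~\ref{thm:facts}~(5) give a subgroup $K\supset Z$ of finite index in this stabilizer that satisfies~(1) and retracts onto $Z$. The retraction makes $H_1(R)\to H_1(\s)$ injective, so $\s\setminus R$ is connected. These properties pass to every subgroup of finite index containing $Z$. By Theorem~\ref{thm:facts}~(2) we can make the index, and hence the genus of $\s\setminus R$, as large as we like.
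\end{proof}

We now choose $Z$ and $R$, in three steps.

\medskip\noindent{\bf Two Schottky groups that generate $\G$.}
Let $g_1,\dots,g_m$ generate $\G$. Choose $t_1,\dots,t_m\in\G$, with attracting and repelling fixed points $t_j^\pm$, so that the $2m$ points $t_j^+,t_j^-$ are distinct and so are the $2m$ points $t_j^+,g_j^{-1}t_j^-$. After replacing the $t_j$ by high powers, the groups
$$Y=\gp{t_1,\dots,t_m}\quad\text{and}\quad Y'=\gp{t_1g_1,\dots,t_mg_m}$$
are classical Schottky groups whose generators pair small round disks. Together they generate $\G$. Since $\G$ is not free, there is a relation
\begin{equation}
\label{eq:rel}
v_1v_1'\cdots v_\mu v_\mu'=1,\qquad v_i\in Y\setminus\{1\},\quad v_i'\in Y'\setminus\{1\}.
\end{equation}
Set $k=208\mu+1$. Below we will conjugate $Y$ and $Y'$ simultaneously, which does not affect $\mu$.

\medskip\noindent{\bf A curve with a finger.}
Let $E<\G$ be a Schottky group of rank two. Identify the handlebody $(\mathbb H^3\cup\Omega(E))/E$ with $T\times[0,1]$, where $T$ is a one-holed torus, and take a base point $p\in\del T\times\{0\}$. Let $c,z$ be standard generators of $\pi_1(T)=E$, so that $\del T$ represents $\gamma=zcz^{-1}c^{-1}$. Put
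$$a=\gamma^kc\gamma^{-k}.$$
Let $J\subset T\times\{0\}$ be a simple loop that represents $c$ and meets $\del T\times\{0\}$ only at $p$. Let $\delta\subset\Omega(E)/E$ be a simple loop at $p$ that crosses $\del T\times[0,1]$ while winding $k$ times around it, follows $c$ in $T\times\{1\}$, and returns alongside itself. Then $\delta$ represents $a$, and $\delta\cap J=\{p\}$.

Let $\wt J$ be the $c$-invariant lift of $J$ through the base lift $\wt p$, and let $\wt\delta$ be the lift of $\delta$ from $\wt p$ to $a\wt p$. The graph $W=\wt J\cup\gp c\wt\delta$ has vertex set $\gp c\wt p\cup\gp ca\wt p$. Hence, for $e\in E$, the translate $eW$ meets $W$ only if $e\in\gp c\cup\gp ca^{\pm1}\gp c$.

In the torus $\Omega(\gp c)/\gp c$, the image of $W$ is a circle with an arc attached at one end. Let $U\subset\Omega(E)$ be the preimage of a thin open regular neighborhood of it, and let $Q=\Omega(\gp c)\setminus U$. Then $U/\gp c$ and $Q/\gp c$ are annuli whose cores represent $c$. If the neighborhood is thin enough, proper discontinuity gives
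\begin{equation}
\label{eq:E}
eU\subset Q\quad\text{for all }e\in E\text{ outside }\gp c\cup\gp ca^{\pm1}\gp c.
\end{equation}

\medskip\noindent{\bf The subsurface.}
Choose a round disk $D$ about $\wt p$ so that $D$ and $aD$ have disjoint embedded images in $U/\gp c$. Conjugate $Y$ and $Y'$ by an element of $\G$ that carries all their Schottky disks into $D$. Let
$$Z=\gp{c,\ Y,\ aY'a^{-1}}.$$
By Klein's combination theorem, $Z$ is free on $c$ and the $2m$ Schottky generators. Moreover, $\Omega(Z)/Z$ is obtained from the torus $\Omega(\gp c)/\gp c$ by removing $4m$ disks from $U/\gp c$ and gluing the resulting circles in pairs.

Attach $2m$ disjoint bands to one boundary circle of $Q/\gp c$, one passing through each glued circle, and call the result $R$. The band belonging to a generator $v$ represents an element of $\gp cv^{\pm1}\gp c$, so $\pi_1(R)\to Z$ is an isomorphism. The other boundary circle of $Q/\gp c$ is a component of $\del R$, which we also denote by $c$.

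Let $K$ and $\s$ be given by Proposition~\ref{pro:close}. Since $Q/\gp c$ embeds in $\s$ and $\Omega_0\subset\Omega(\gp c)$,
\begin{equation}
\label{eq:K}
\kappa Q\subset U\quad\text{for all }\kappa\in K\setminus\gp c.
\end{equation}

\section{Proof of Theorem~\ref{thm:lower}}
\label{sec:lower}

We keep the notation of Section~\ref{sec:K}. Let $K'\supset Z$ have index $d$ in $K$, and let $\s'=\Omega_0/K'$. Then $R$ embeds in $\s'$, and the curve $c$ does not separate $\s'$ because $K'$ retracts onto $Z$. Let $B\supset Z$ be the fundamental group of $\s'$ cut along $c$. It has a free basis $x_1,y_1,\dots,x_q,y_q,c$ for which
$$K'=\gp{B,t\mid tct^{-1}=uc},\qquad u=[x_1,y_1]\cdots[x_q,y_q].$$
The tuple assigned to $K'$ is $(x_1,y_1,\dots,x_q,y_q,c,zt^{-1})$, of length $2q+2=d|\chi(\s)|+2$. That is, $F=B*\gp s$, the map $\rho$ is the inclusion on $B$, and $\rho(s)=zt^{-1}$. Put
$$w=sucs^{-1}c^{-1},\qquad\alpha=w^kcw^{-k}.$$
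Then $\rho(w)=\gamma$ and $\rho(\alpha)=a$. The image of $\rho$ contains $Y$, $aY'a^{-1}$ and $a$, so $\rho$ is onto.

Topologically, $F$ is the fundamental group of the surface obtained by cutting $\s'$ along $c$ and attaching a pair of pants to the two resulting circles. The boundary of this surface represents $w$, and the pair of pants has fundamental group $P=\gp{w,c}$.

\begin{lem}
\label{lem:kernel}
The cyclically reduced form of any nontrivial element of $\ker\rho$ contains, as a cyclic subword, one of the two reduced words
$$\alpha^{\pm1}=w^{k-1}\,s(uc)s^{-1}c^{\pm1}s(uc)^{-1}s^{-1}\,w^{1-k}.$$
\end{lem}

\begin{proof}
Such an element $f$ is not conjugate into $B$. Write it cyclically as $\prod s^{\epsilon_j}b_j$, with $\epsilon_j=\pm1$, $b_j\in B$, and $b_j\ne1$ whenever $\epsilon_{j+1}=-\epsilon_j$. Then $\rho(f)$ is conjugate to $\prod z^{\epsilon_j}\kappa_j$, where $\kappa_j\in K'$ is given by:
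\begin{center}
\begin{tabular}{|c|c|c|c|c|}\hline
$(\epsilon_j,\epsilon_{j+1})$&$(+,+)$&$(+,-)$&$(-,+)$&$(-,-)$\\\hline
$\kappa_j$&$t^{-1}b_j$&$t^{-1}b_jt$&$b_j$&$b_jt$\\\hline
\end{tabular}
\end{center}
So $\kappa_j=c^i$ only in the case $(+,-)$ with $b_j=(uc)^i$, or in the case $(-,+)$ with $b_j=c^i$. In both cases $i\ne0$.

If all the $\kappa_j$ were in $\gp c$, then $\rho(f)$ would be conjugate to a nonempty reduced word in $z$ and $c$, which is impossible. So we may cut at the $\kappa_j$ that are not in $\gp c$, and write a conjugate of $\rho(f)$ as $e_1\kappa_1'\cdots e_l\kappa_l'$. Here $\kappa_i'\in K'\setminus\gp c$, and each $e_i\in E$ is a reduced word whose first and last letters are $z^{\pm1}$.

Suppose that no $e_i$ lies in $\gp ca^{\pm1}\gp c$. By~\eqref{eq:E} and~\eqref{eq:K} the product maps $Q$ into $e_1U\subset Q$. Since $e_1U$ is open and $Q$ is not, the product is not the identity, a contradiction. So some $e_i$ lies in $\gp ca^{\pm1}\gp c$. The word
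$$a^{\pm1}=\gamma^{k-1}\,zcz^{-1}c^{\pm1}zc^{-1}z^{-1}\,\gamma^{1-k}$$
is reduced, begins with $z$, and ends with $z^{-1}$. Hence $e_i=a^{\pm1}$, and the corresponding subword of $f$ is $\alpha^{\pm1}$.
\end{proof}

The Whitehead graph of $w$ is the cycle
$$s,\ x_1^{-1},y_1,x_1,y_1^{-1},\ \dots,\ x_q^{-1},y_q,x_q,y_q^{-1},\ c^{-1},\ s^{-1},\ c,\ s,$$
which passes once through every vertex. By Lemma~\ref{lem:kernel}, the Whitehead graph of every nontrivial element of $\ker\rho$ contains this cycle. So $\rho$ is strongly irreducible by Lemma~\ref{lem:wh}. The use of a boundary word to block primitive elements is due to Minsky~\cite{minsky}; see also~\cite{mm}.

\medskip

It remains to bound the number of subgroups giving one Nielsen class. Fix $\rho\colon F\to\G$ in that class. Each subgroup giving the class provides a {\it structure} on $F$, that is, a basis as above, together with $B$, $c$, $s$, $w$ and $P$.

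\begin{lem}
\label{lem:pants}
As the structure varies, the pair $(\gp w,P)$ takes at most $64\mu^2$ values up to conjugacy in $F$.
\end{lem}

\begin{proof}
Fix one structure and mark its data with bars. Regarding $v_i$ and $av_i'a^{-1}$ as elements of $\bar B$, put
$$r=\prod_{i=1}^\mu v_i\,\bar\alpha^{-1}\,(av_i'a^{-1})\,\bar\alpha.$$
Since $\bar\alpha^{\pm1}$ begins with $\bar s$ and ends with $\bar s^{-1}$, we have $r\ne1$. By~\eqref{eq:rel}, $\rho(r)=1$. The element $r^2$ is a product of $8\mu$ elements of $\bar B$ and $8\mu$ powers $\bar w^{\pm k}$. Let $f_1,\dots,f_{8\mu}$ be the partial products that precede these powers.

Now take any structure, and let $\mathcal T$ be its Cayley tree. Let $\lambda$ be the length of $w$ and $\ell$ its axis. We refer to the translates of $\ell$ as {\it lines}. Choose a vertex $o$ on the axis of $\bar c$ in $\mathcal T$.

Suppose that $g$ lies in a proper free factor containing $\bar c$. Then $[o,go]$ lies in the minimal subtree of that factor, and hence on the axis of one of its elements. By Lemma~\ref{lem:wh}, $[o,go]$ meets each line in length less than $2\lambda$. Since $\bar w=\bar s\cdot\bar u\bar c\cdot\bar s^{-1}\bar c^{-1}$ is a product of three such elements, $[o,\bar wo]$ meets each line in length less than $6\lambda$.

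We claim that a line $\ell'$ meeting $[o,\bar w^ko]$ in length at least $24\lambda$ is the axis of $\bar w$. This segment consists of two tails and $k$ fundamental segments of the axis, each contained in a translate of $[o,\bar wo]$. So $\ell'$ meets the axis in length more than $12\lambda$, and therefore contains an entire fundamental segment. Hence $\bar w$ has translation length less than $6\lambda$. Thus the overlap is longer than the sum of the translation lengths of $\bar w$ and of the conjugate of $w$ preserving $\ell'$. These two elements therefore commute, which proves the claim.

By Lemma~\ref{lem:kernel}, the axis of $r$ contains a segment, no longer than one period, that meets each of two lines $g\ell$ and $gc\ell$ in length at least $(k-1)\lambda$. After translating by a power of $r$, this segment lies in $[o,r^2o]$. Now $(k-1)\lambda=8\mu(2\lambda+24\lambda)$. So each of the two lines meets some $f_j[o,\bar w^{\pm k}o]$ in length at least $24\lambda$, and is therefore the axis of $f_j\bar wf_j^{-1}$.

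Neither $w$ nor $\bar w$ is a proper power. Thus the pair $(\gp w,c\gp wc^{-1})$ is conjugate to one of the $(8\mu)^2$ pairs $(f_i\gp{\bar w}f_i^{-1},f_j\gp{\bar w}f_j^{-1})$, and these depend only on the barred structure. Finally, the pair determines $P$: the elements conjugating its first member to its second form the coset $c\gp w$, which generates $P$.
\end{proof}

Suppose that $K_1$ and $K_2$ give structures with conjugate pairs $(\gp w,P)$. The resulting isomorphism between the groups of the two bounded surfaces preserves the boundary class, so by the Dehn--Nielsen--Baer theorem it is induced by a homeomorphism. After isotopy this homeomorphism matches the pairs of pants, and so also their complements. Applying $\rho$, we find $g\in\G$ so that $gB_1g^{-1}=B_2$ and $gcg^{-1}$ is conjugate in $K$ to $c^{\pm1}$.

Let $\nu$ be the index of $\gp c$ in its normalizer in $\G$; it is finite. Then $g$ lies in one of $\nu$ fixed cosets $Kg_0$. So, given $K_1$, there are at most $\nu$ possibilities for the $K$-conjugacy class of $B_2$.

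That class determines the cover $\Omega_0/K_2\to\s$. Indeed, the cut surface is the compact core of $\Omega_0/B_2$ bounded by two lifts of the curve $c$. Each of these maps homeomorphically to $c$, so there is only one way to reglue them. Hence the class determines $K_2$ up to conjugacy in $K$, leaving at most $d$ subgroups. This proves Theorem~\ref{thm:lower} with $N=64\mu^2\nu$.

\section{Proof of Theorem~\ref{thm:upper}}
\label{sec:upper}

Let $\rho\colon F\to\G$ be strongly irreducible, of length $n\ge2$. In this section ``bounded'' and $O(\cdot)$ refer to constants depending only on $M$. We use shortest carrier graphs, following M.~White~\cite{white}, J.~Souto~\cite{souto} and I.~Biringer~\cite{biringer}; Lemma~\ref{lem:short} is a version of the chains of bounded relative length in the last two papers. Recording a subgroup by a triangulated surface follows J.~Masters~\cite{masters} and Kahn and Markovic~\cite{kmcount}.

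Fix $D\ge1$ so that no closed polygon in $\mathbb H^3$ has all sides of length at least $D$ and all angles at least $\pi/4$. Translation lengths in $\G\setminus\{1\}$ are bounded below. So we can fix $T>D$ so that every nontrivial $g\in\G$ moves each point at distance at least $T$ from its axis by more than $D$, and moves each half-space at distance at least $T$ from its axis off itself. Put $L=2T+D$.

Among all finite connected graphs $X$ with $\pi_1(X)\cong F$, and all maps $f\colon X\to M$ representing the Nielsen class of $\rho$, choose one of least length. It exists by the Arzel\`a--Ascoli theorem, because we may restrict to trivalent graphs if we allow $f$ to be constant on edges. So $X$ has $2n-2$ vertices and $3n-3$ edges, and the edges are mapped to geodesics. Let $\wt f\colon\wt X\to\mathbb H^3$ be the lift to universal covers. By the {\it hull} of a subtree of $\wt X$ we mean the closed convex hull of its image.

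\begin{lem}
\label{lem:short}
Let $X'\ne X$ be a subgraph containing all the vertices, and let $\wt X'\subset\wt X$ be its preimage. Then some edge outside $\wt X'$ joins two components of $\wt X'$ whose hulls are at distance at most $L$.
\end{lem}

\begin{proof}
Suppose not. An oriented edge leaving a component $A$ of $\wt X'$ has an {\it exit point}, where its image leaves the $T$-neighborhood of the hull of $A$. There it makes an angle less than $\pi/4$ with the outward normal, since $T>1$. The two exit points of an edge are more than $D$ apart.

We claim that the exit points of distinct edges $e,e'$ leaving $A$ are also more than $D$ apart. Suppose first that $e'=ge$ as oriented edges, for some $g\in F$. Then $g$ lies in the stabilizer of $A$, which is a proper free factor, so $\rho(g)\ne1$. The axis of $\rho(g)$ lies in the hull of $A$, and the claim follows from the choice of $T$. Otherwise, we can equivariantly slide the foot of $e'$ through $A$ and along $e$ to the exit point of $e$, and then straighten as far as the exit point of $e'$. If the claim failed, this would replace a segment of length at least $T$ by one of length at most $D$, contradicting minimality.

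Since $\G$ is not free, $\ker\rho$ contains an element $g\ne1$. By strong irreducibility it stabilizes no component of $\wt X'$, so it has an axis in the tree obtained by collapsing those components. Join the successive exit points along this axis by geodesic segments. Their lengths exceed $D$, and by convexity the angles between them are at least $\pi/4$. As $\rho(g)=1$, they form a closed polygon, contradicting the choice of $D$.
\end{proof}

Using the lemma repeatedly, order the edges of $X$ as $e_1,e_2,\dots$ so that the following holds. Let $X_i$ consist of all the vertices and the first $i$ edges. Then for each lift $\wt e$ of $e_i$, the hulls of the two components of $\wt X_{i-1}$ at its ends are joined by a geodesic segment $\sigma(\wt e)$ of length at most $L$. We choose these segments equivariantly.

Let $e$ be the last edge, and let $A$ be a component of the preimage of $X\setminus e$. Its stabilizer is a nontrivial proper free factor, which $\rho$ maps isomorphically to a convex cocompact group $H$. Let $\mathcal E$ be the image under $\wt f$ of the set of endpoints in $A$ of lifts of $e$; it consists of at most two $H$-orbits. Put $\mathcal P=\mathcal E\cup\Lambda(H)$. The hull of $A$ is the convex hull of $\mathcal P$, since otherwise nearest point projection to the latter would shorten $f$.

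For $p\in\mathcal E$ let $\pi(p)$ be the nearest point of $\CH(H)$, and call $[p,\pi(p)]$ a {\it spike}. Let $\mathcal M$ be an $H$-invariant set consisting of the images of the vertices of $A$, one point of $\sigma(\wt e)$ for each edge $\wt e$ of $A$, and the points $\pi(p)$. It consists of at most $5n$ orbits.

Call a point $x$ on a geodesic $\ell$ a {\it neck} if the orthogonal projection of $\mathcal P$ to $\ell$ has points on both sides of $x$, possibly at infinity, but none at distance less than $1$ from $x$. Let $\Pi$ be the plane orthogonal to $\ell$ at $x$. We use the following elementary estimate: if a set has no point projecting at distance less than $1$ from $x$, then its convex hull meets $\Pi$ only within distance $\operatorname{arcsinh}(1/\sinh1)<1$ of $x$.

\begin{lem}
\label{lem:neck}
Every neck is within distance $L+1$ of $\mathcal M$.
\end{lem}

\begin{proof}
The connected set $\wt f(A)$ meets $\Pi$. Let $i$ be least so that the image of some component of $\wt X_i$ contained in $A$ meets $\Pi$. If $i=0$, then a vertex is mapped within $1$ of $x$. Otherwise the image of a lift $\wt e$ of $e_i$ meets $\Pi$, while the images of the components of $\wt X_{i-1}$ at its ends do not. They lie on opposite sides of $\Pi$, since $\wt f(\wt e)$ is a geodesic segment. So $\sigma(\wt e)$ meets $\Pi$. It lies in the hull of $A$, so it passes within $1$ of $x$.
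\end{proof}

\begin{lem}
\label{lem:size}
Each spike has length $O(n)$, and the frontier $\del\CH(H)$ is covered by $O(n)$ $H$-orbits of balls of bounded radius.
\end{lem}

\begin{proof}
Extend a nondegenerate spike $[p,\pi(p)]$ to a geodesic $\ell$, and measure height along $\ell$ from $\pi(p)$ toward $p$. The points projecting to height at least $T$ form a half-space at distance $T$ from $\CH(H)$. It contains at most one point of each $H$-orbit, and hence at most two points of $\mathcal E$ and at most $5n$ points of $\mathcal M$. Apart from two intervals of length $2$, every point of the spike above height $T+L+1$ is a neck. By Lemma~\ref{lem:neck} such a point is within $L+1$ of one of these $5n$ points. This bounds the length of the spike.

Call $x$ {\it thin} if it lies on a geodesic $\ell\subset\CH(H)$ so that no point of $\Lambda(H)$ projects to $\ell$ within distance $3$ of $x$. We claim that thin points are at bounded distance from $\mathcal M$. If $x$ is not a neck, then some $p\in\mathcal E$ projects to a point $y\in\ell$ within $1$ of $x$. By convexity the angle at $\pi(p)$ between $p$ and $y$ is at least $\pi/2$, so $\pi(p)$ is within $1$ of $[p,y]$. Thus $\pi(p)$ projects within $2$ of $x$. By the estimate above it is within $1$ of $\ell$, and so within $3$ of $x$. This proves the claim.

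If $H$ is cyclic, then every point of $\CH(H)$ is thin and we are done. Otherwise, by Thurston~\cite{thurston}, $\del\CH(H)/H$ with its path metric is a closed hyperbolic surface of genus $\operatorname{rank}(H)\le n$. (If $\CH(H)$ is planar, its two sides are counted separately.) Fix a small $\varepsilon>0$, less than the systole of $M$. By area, the $\varepsilon$-thick part of this surface is covered by $O(n)$ unit balls.

Any other point lies on an essential simple loop of length less than $\varepsilon$. The loop is trivial in $H$, so it lifts to a loop through a lift $x'\in\del\CH(H)$ of the point. The lifted loop divides $\Lambda(H)$ into two nonempty parts. Coning it to $x'$ shows that every geodesic from one part to the other passes within $\varepsilon$ of $x'$. So, seen from $x'$, the two parts lie near two antipodal directions. For $\varepsilon$ small enough, the point nearest to $x'$ on any such geodesic is thin. The claim now completes the proof.
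\end{proof}

Let $V$ be the union of $\del\CH(H)$ and the spikes. It is connected, as $H$ is free and convex cocompact. The $1$-neighborhood of $\CH(H)$, taken modulo $H$, is a handlebody of genus $\operatorname{rank}(H)$. Its boundary has bounded geometry, since upstairs it is touched at every point by unit balls on both sides. By Lemma~\ref{lem:size} this boundary has a triangulation with $O(n)$ triangles and edges of bounded size. Remove from the $1$-skeleton the edges dual to a spanning tree of the dual graph, and attach the spikes as subdivided arcs. We obtain a graph $\Theta(A)\to\mathbb H^3/H$ so that:
\begin{enumerate}
\item it has $O(n)$ edges, all of bounded length, and first Betti number $2\operatorname{rank}(H)$;
\item its fundamental group maps onto $H$;
\item every point of $V$ is at bounded distance from a lift of one of its vertices.
\end{enumerate}

Now let a lift of $e$ join components $A_0$ and $A_1$, with associated $H_i$ and $V_i$. The set $W_i=\CH(H_i)\cup V_i$ is uniformly quasiconvex, so the hull of $A_i$ lies in a bounded neighborhood of it. Since the two hulls are within distance $L$, the distance from $W_0$ to $W_1$ is bounded. There are two cases.

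\medskip\noindent{\bf Case One. Neither $\CH(H_i)$ lies in the interior of the other.}
We claim that $V_0$ and $V_1$ are at bounded distance. This is clear if $W_0\cap W_1=\emptyset$ or $V_0\cap V_1\ne\emptyset$. Suppose neither holds. Then $V_1$ is connected and misses $\del\CH(H_0)$. It does not lie in the interior of $\CH(H_0)$, so it misses $\CH(H_0)$. Likewise $V_0$ misses $\CH(H_1)$. So $\CH(H_0)\cap\CH(H_1)$ is nonempty and has empty frontier, which is impossible.

We can therefore join a lifted vertex of $\Theta(A_0)$ to a lifted vertex of $\Theta(A_1)$ by an edge of bounded length. If $e$ separates $X$, attach this edge to the disjoint union of the two graphs. If it does not, then $A_1$ is a translate of $A_0$, and we attach both ends of the edge to $\Theta(A_0)$. Take the new edge as the distinguished edge. Since $\rho$ is injective on the stabilizers of $A_0$ and $A_1$, the resulting graph describes $\rho$.

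\medskip\noindent{\bf Case Two. One of them, say $\CH(H_1)$, lies in the interior of the other.}
No isometric copy of $\CH(H_0)$ lies in the interior of $\CH(H_0)$, because by cocompactness $\CH(H_0)$ contains a ball of largest radius. Hence $e$ separates $X$, and $F=F_0*F_1$, where $F_i$ is the stabilizer of $A_i$.

Let $x$ be a basis element of $F_1$. The axis of $\rho(x)$ lies in $\CH(H_0)$, so by cocompactness a nontrivial power of $\rho(x)$ lies in $H_0$. Thus $\rho$ is not injective on $F_0*\gp x$, and strong irreducibility forces $F_1=\gp x$. Both $\CH(H_0)$ and $\rho(x)\CH(H_0)$ contain the axis, and neither lies in the interior of the other. As in Case One, their frontiers meet. So $\rho$ is described by $\Theta(A_0)$ together with one distinguished edge of bounded length.

\medskip

In both cases we have a graph mapped to $M$ that describes $\rho$, with $O(n)$ edges of bounded length and first Betti number at most $2n$. Move its vertices to the base point of $M$ along paths of bounded length. The edges then represent elements of a finite set $S\subset\G$ that depends only on $M$. This completes the proof of Theorem~\ref{thm:upper}.

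\end{document}
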